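\documentclass[a4paper,11pt]{article}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=2.4em,itemsep=0.12em,topsep=0.25em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dist}{dist}
\newcommand{\proofpart}[1]{\par\smallskip\noindent\emph{#1.}\quad}

\title{The order of degree-list Kempe distance in 3-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $3$-connected graph on $n$ vertices, not complete and not the triangular prism, and give each vertex $v$ a list $L(v)$ of at least $d_G(v)$ colors. Wang recently showed that any two $L$-colorings of $G$ are joined by a sequence of $L$-valid Kempe changes. We prove that $O(h\log(2n/h))$ changes suffice when the two colorings differ on $h$ vertices. The implied constant is absolute, and the bound is best possible up to this constant. The proof has two parts. In an arbitrary graph with such lists, every Kempe class has diameter at most $700n$. In a graph $G$ as above, every vertex lies in a degree-swappable induced subgraph of order $O(\log n)$.
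\end{abstract}
\noindent\textbf{Mathematics Subject Classification (2020)}: 05C15, 05C40.

\noindent\textbf{Keywords}: List coloring; Kempe change; reconfiguration distance; theta graphs.

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and simple, and logarithms have base $2$. We do not distinguish a vertex set $X$ from the subgraph $G[X]$ it induces. The number of edges of $G[X]$ is $e(X)$, and $N[X]$ consists of $X$ and all its neighbors. The neighborhood and degree of a vertex $v$ are $N(v)$ and $d(v)$.

Given a finite list $L(v)$ of colors for each vertex, an \emph{$L$-coloring} is a proper coloring that gives every vertex a color from its list. We call $L$ a \emph{degree-assignment} if $|L(v)|\ge d(v)$ for all $v$. It has \emph{strict surplus} at the vertices where the inequality is strict, and it is \emph{tight} if there are none. A \emph{Kempe change} exchanges two colors on one component of the subgraph formed by the vertices having these colors. It is \emph{$L$-valid} if it leads from an $L$-coloring to an $L$-coloring.

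The \emph{Kempe distance} $\dist_L(\alpha,\beta)$ is the least number of $L$-valid Kempe changes leading from $\alpha$ to $\beta$. Colorings at finite distance are \emph{equivalent}, and the equivalence classes are the \emph{Kempe classes}. A graph is \emph{degree-swappable} if it has exactly one Kempe class for every degree-assignment; in particular, it must be colorable from every degree-assignment.

For ordinary colorings, Las Vergnas and Meyniel~\cite{LVM} showed that the $k$-colorings of a $(k-1)$-degenerate graph form one Kempe class. Feghali, Johnson and Paulusma~\cite{FJP} and Bonamy, Bousquet, Feghali and Johnson~\cite{BBFJ} obtained the same conclusion for connected noncomplete $k$-regular graphs with $k\ge3$, apart from the triangular prism $K_2\square K_3$. The sequences arising from these proofs may be exponentially long. Bonamy, Delecroix and Legrand-Duchesne~\cite{BDL} gave a bound quadratic in the number of vertices when $k$ is fixed and the maximum degree is at most $k$.

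For list colorings, short sequences are known when every vertex has a spare color. If $|L(v)|\ge d(v)+1$ for all $v$, then the Kempe distance is at most linear~\cite{BDL}. For lists of this size and changes of one vertex at a time, see Bousquet, Feuilloley, Heinrich and Rabie~\cite{BFHR} and Cambie, Cames van Batenburg, Cranston, van den Heuvel and Kang~\cite{CCCHK}.

Cranston and Mahmoud~\cite{CM} extended the theorem on regular graphs to lists and raised the problem of describing the degree-swappable graphs. Chakraborty, Feghali and Mahmoud~\cite{CFM} settled the $4$-connected case and conjectured the following statement, which Wang has now proved.

\begin{theorem}[Wang~\cite{Wang}]\label{thm:wang}
Apart from complete graphs and the triangular prism, all $3$-connected graphs are degree-swappable.
\end{theorem}

Theorem~\ref{thm:wang} does not bound the number of changes. We determine the order of this number in the worst case, in terms of both the size of the graph and the number of vertices on which the two colorings differ.

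\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G$ be a $3$-connected graph on $n$ vertices, other than a complete graph or the triangular prism, and let $L$ be a degree-assignment. If two $L$-colorings $\alpha,\beta$ differ on exactly $h\ge1$ vertices, then
\[
\dist_L(\alpha,\beta)\le C\,h\log\frac{2n}{h}.
\]
\end{theorem}

Thus any two $L$-colorings are at distance $O(n)$, whatever the degrees, and colorings that differ on boundedly many vertices are at distance $O(\log n)$. The bound has the right order: Proposition~\ref{prop:lower} gives examples with distance at least $\frac13h\log(2n/h)$, in which $h$ and $n/h$ vary independently. Connectivity three is also needed, since a $2$-connected graph can have equivalent colorings that differ on three vertices and are at distance $\Omega(n)$. We have not tried to optimize the constants.

Theorem~\ref{thm:main} rests on two results. The first makes no assumption on the graph.

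\begin{theorem}\label{thm:class}
Let $L$ be a degree-assignment on a graph with $n$ vertices. Any two equivalent $L$-colorings are at Kempe distance at most $700n$.
\end{theorem}

The second is a local form of Theorem~\ref{thm:wang}.

\begin{theorem}\label{thm:local}
Let $G$ be a $3$-connected graph on $n$ vertices, other than a complete graph or the triangular prism. Every vertex of $G$ lies in a connected degree-swappable induced subgraph with $O(\log n)$ vertices.
\end{theorem}

Several earlier ideas enter the proofs. We insert vertices into a recoloring sequence one at a time, as in~\cite{LVM,CM}, and we count their recolorings in the spirit of Bousquet and Perarnau~\cite{BP}. The new point is a weighted count that telescopes. The choice of a color that is rare around a vertex in both colorings comes from~\cite{BDL}. Giving two nonadjacent neighbors of a vertex the same color is the device of Lov\'asz~\cite{Lovasz}, and extending Kempe changes into a fixed induced subgraph is the method of~\cite{CM}. Theorem~\ref{thm:local} is modeled on the local version of Brooks' theorem due to Panconesi and Srinivasan~\cite{PS}; see also~\cite{GHKM}. Theorem~\ref{thm:wang} is used once, for graphs dominated by an induced theta graph. The proof of Theorem~\ref{thm:class} does not depend on it.

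Section~\ref{sec:tools} fixes notation. Section~\ref{sec:surplus} treats lists with strict surplus. Theorems~\ref{thm:class} and~\ref{thm:local} are proved in Sections~\ref{sec:class} and~\ref{sec:local}, and Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main} and the lower bounds.

\section{Recoloring tools and notation}\label{sec:tools}

The \emph{diameter} of a set of $L$-colorings is the largest Kempe distance between two of its members. The sequences realizing these distances may pass outside the set.

Two distinct $L$-colorings differ by a \emph{move} if one arises from the other by exchanging two colors $p,c$ on some set $K$ of vertices colored $p$ or $c$. Since both colorings are proper, no vertex outside $K$ with color $p$ or $c$ has a neighbor in $K$. A move can therefore be carried out by one $L$-valid Kempe change for each component of $G[K]$. The number of these components is its \emph{length}. For a sequence $S$ of moves, let $\ell(S)$ be the total length, and let $t_S(v)$ be the number of moves that recolor $v$. Given nonnegative weights $s(v)$, put
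\[
\|S\|_s=\ell(S)+\sum_v s(v)\,t_S(v).
\]

Let $\theta$ be an $L$-coloring of a set $W$. To \emph{fix} $\theta$ is to pass to $G-W$ with the \emph{reduced lists}
\[
L_\theta(v)=L(v)\setminus\theta(N(v)\cap W).
\]
A move between $L_\theta$-colorings is a move of the same length in $G$. The difference between list size and degree does not decrease under this reduction. It increases at $v$ if two neighbors of $v$ in $W$ have the same color, or if one of them has a color outside $L(v)$.

To color a connected set \emph{greedily toward} one of its vertices $w$ is to color it in order of nonincreasing distance from $w$ within the set. With a degree-assignment this can fail only at $w$, since every other vertex still has an uncolored neighbor when its turn comes.

Let $\varphi$ be an $L$-coloring. An ordered pair $(v,u)$ of adjacent vertices is \emph{$\varphi$-blocked} if $\varphi(u)$ is the only color of $L(u)$ absent from $N(u)\setminus\{v\}$.

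\begin{lemma}\label{lem:blocked}
If $L$ is a degree-assignment, then for each $u$ at most two pairs $(v,u)$ are $\varphi$-blocked.
\end{lemma}

\begin{proof}
If $(v,u)$ is blocked, then the $d(u)-1$ vertices of $N(u)\setminus\{v\}$ carry each color of $L(u)\setminus\{\varphi(u)\}$ exactly once, and no other color. Hence all such vertices $v$ have the same color. If there were three, deleting one from $N(u)$ would leave a repeated color.
\end{proof}

A \emph{theta graph} consists of two \emph{branch vertices} and three internally disjoint paths between them; one path may be a single edge. The interiors of the paths are its \emph{threads}. The smallest theta graph is $K_4$ minus an edge. We include a proof of the following standard variant of a lemma of Erd\H{o}s, Rubin and Taylor~\cite{ERT}.

\begin{lemma}\label{lem:theta}
A $2$-connected graph that is neither complete nor a cycle contains an induced theta graph.
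\end{lemma}

\begin{proof}
Let $J$ be a maximal clique with at least three vertices if there is one, and a shortest cycle otherwise. Suppose that some $v\notin J$ has two neighbors in $J$. In the clique case, take $v$, two of its neighbors in $J$, and a nonneighbor in $J$. In the cycle case, a third neighbor would create a shorter cycle, so $J\cup\{v\}$ is a theta graph.

Otherwise, take a shortest path $P$ with distinct ends in $J$ and with nonempty interior outside $J$. By minimality its interior is an induced path, joined to $J$ only by the two end edges of $P$. In the cycle case $J\cup P$ is a theta graph. In the clique case, $P$ and one further vertex of $J$ form one.
\end{proof}

We also need the Key Lemma of Cranston and Mahmoud. They state it for tight assignments; all other assignments are dealt with by Corollary~\ref{cor:seed} below.

\begin{lemma}[\cite{CM}]\label{lem:key}
A connected graph with a nonempty connected degree-swappable induced subgraph is degree-swappable.
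\end{lemma}

\section{Lists with strict surplus}\label{sec:surplus}

Our first lemma inserts a vertex $z$ into a sequence of moves. Each recoloring of $z$ is charged $k$ extra units, and this charge will pay for the later insertion of $k$ neighbors of $z$.

\begin{lemma}\label{lem:insert}
Let $\alpha,\beta$ be $L$-colorings of $G$, let $z\in V(G)$, and let $k\ge1$ be an integer. Let $S$ be a sequence of moves on $G-z$ through colorings $\varphi_0,\dots,\varphi_m$, where $\varphi_0$ and $\varphi_m$ are the restrictions of $\alpha$ and $\beta$. Suppose that each set $F_i=L(z)\setminus\varphi_i(N(z))$ has at least $k$ colors. Then there is a sequence $S'$ of moves from $\alpha$ to $\beta$ that induces $S$ on $G-z$ and satisfies
\[
\ell(S')+k\,t_{S'}(z)\le \ell(S)+\sum_{u\in N(z)}t_S(u)+2k.
\]
\end{lemma}

\begin{proof}
Call the $i$th move \emph{active} if it recolors a neighbor of $z$. There are at most $\sum_{u\in N(z)}t_S(u)$ active moves, and $F_i=F_{i-1}$ for all others. If an active move changes a neighbor of $z$ from $p$ to $c$, then
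\begin{equation}\label{eq:free}
F_{i-1}\setminus F_i\subseteq\{c\},\qquad F_i\setminus F_{i-1}\subseteq\{p\}.
\end{equation}

Any choice of colors $a_i\in F_i$ for $z$ can be realized. Suppose that $a_{i-1}\ne a_i$. If $a_i\in F_{i-1}$, recolor $z$ alone just before the move; if $a_{i-1}\in F_i$, do so just after it. This adds $k+1$ to the left side of the required inequality. Otherwise $(a_{i-1},a_i)=(c,p)$ by~\eqref{eq:free}, and $z$ can take part in the move. The length does not increase, because $z$ is adjacent to a recolored vertex, so the cost is at most $k$.

We choose sets $A_i\subseteq F_i$ of size $\min\{|F_i|,k+1\}$, containing $\beta(z)$ whenever $F_i$ does, and with $\alpha(z)\in A_0$. For an inactive move let $A_i=A_{i-1}$. For an active move there are two cases. If $|A_{i-1}|=k$, then $A_{i-1}=F_{i-1}$, and we take $A_i=F_i$. If $|A_{i-1}|=k+1$, we keep $k$ colors of $A_{i-1}\cap F_i$ and, when $|F_i|>k$, add another color of $F_i$, giving priority to $\beta(z)$. Both choices are possible by~\eqref{eq:free}. With $\mu_i=\max\{|A_{i-1}|,|A_i|\}$, they give $|A_{i-1}\cap A_i|\ge\mu_i-1$.

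Now let $a_0,\dots,a_m$ be a Markov chain in which $a_i$ is uniform on $A_i$ and consecutive terms agree with the largest possible probability. The color changes only at active moves, and then with probability at most $1/\mu_i$. If $\mu_i=k+1$, a change costs at most $k+1$. If $\mu_i=k$, a change goes from $F_{i-1}\setminus F_i$ to $F_i\setminus F_{i-1}$ and costs at most $k$. So each active move has expected cost at most $1$.

Finally, we must recolor $z$ from $\alpha(z)$ to $a_0$ and from $a_m$ to $\beta(z)$. Each of these steps is needed with probability at most $k/(k+1)$ and so has expected cost at most $k$. Some outcome costs no more than the expectation.
\end{proof}

A \emph{reserve} for $L$ is a function $s$ from $V(G)$ to the nonnegative integers that is positive somewhere in each component of $G$ and satisfies $|L(v)|\ge d(v)+s(v)$ for all $v$.

\begin{lemma}\label{lem:sparse}
Let $s$ be a reserve for $L$, and let $\alpha,\beta$ be $L$-colorings that agree outside a set $D$. They are joined by a sequence $S$ of moves with
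\[
\|S\|_s\le 2e(D)+2\sum_v\max\{s(v),1\}.
\]
\end{lemma}

\begin{proof}
A \emph{cell} is a component of $G[D]$ or a single vertex outside $D$. It is \emph{rooted} if $s$ is positive on one of its vertices. Let $\nu$ be the number of vertices in unrooted cells, and put
\[
\Phi=e(D)+\sum_v s(v)+\nu.
\]
It suffices to obtain $\|S\|_s\le2\Phi$, which we do by induction on $|V(G)|$. The empty graph is trivial.

Suppose that at least two cells are rooted. By growing outward from them, partition $V(G)$ into connected unions of cells, each containing exactly one rooted cell. Every edge between different parts has an end outside $D$, so a coloring that equals $\alpha$ on some parts and $\beta$ on the rest is proper. We may therefore treat the parts in turn by induction, each time fixing the colors of all the other parts. The values of $\Phi$ for the parts add up to that for $G$.

Suppose that only one cell is rooted. Then $G$ is connected. Choose $z$ with $k=s(z)>0$. On $G-z$, define a reserve $s'$ by increasing $s$ by one at each neighbor of $z$, and let $\Phi'$ be the value of $\Phi$ for $G-z$, $D\setminus\{z\}$ and $s'$. For a neighbor in the cell of $z$, the increase is canceled by the loss of an edge of $G[D]$. Every other neighbor passes from an unrooted cell to a rooted one. Each component left from the cell of $z$ contains a neighbor of $z$ and is rooted. Hence $\Phi'\le\Phi-k$. Induction and Lemma~\ref{lem:insert} give a sequence with $\|S\|_s\le2\Phi'+2k\le2\Phi$.
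\end{proof}

The next lemma removes the dependence on $e(D)$. It needs no surplus.

\begin{lemma}\label{lem:dense}
Let $L$ be a degree-assignment, and let $D$ be the set on which two $L$-colorings $\alpha,\beta$ differ. If $e(D)>3|D|$, then moves applied to $\alpha$ and to $\beta$, with at most five vertex recolorings in all, produce two colorings that differ only on a proper subset of $D$.
\end{lemma}

\begin{proof}
By fixing the colors outside $D$, we may assume that $D=V(G)$. For $c\in L(v)$, let $\omega(v,c)$ count the pairs $(\varphi,u)$ with $\varphi\in\{\alpha,\beta\}$, $u\in N(v)$ and $\varphi(u)=c$, where a pair is counted four times if $(v,u)$ is $\varphi$-blocked. By Lemma~\ref{lem:blocked},
\[
\sum_{v}\sum_{c\in L(v)}\omega(v,c)\le4e(D)+12|D|<8e(D)\le4\sum_v|L(v)|.
\]
So $\omega(v,c)\le3$ for some $v$ and $c$. There are then at most three such pairs $(\varphi,u)$, and none is blocked.

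We give $v$ the color $c$ in each $\varphi\in\{\alpha,\beta\}$. Suppose that $p=\varphi(v)\ne c$. The neighbors $u$ of $v$ with color $c$ are pairwise nonadjacent, and each has a color $c_u\in L(u)\setminus\{c\}$ absent from $N(u)\setminus\{v\}$. Recolor each $u$ with $c_u\ne p$ on its own. Then exchange $p$ and $c$ on $v$ and the remaining vertices $u$. For the two colorings together this takes at most $2+3$ vertex recolorings.
\end{proof}

\begin{proposition}\label{prop:surplus}
Let $G$ have $n$ vertices, and let $s$ be a reserve for $L$ with values at most $\sigma$, where $\sigma\ge1$. Any two $L$-colorings are joined by a sequence $S$ of moves with
\[
\|S\|_s\le(5+7\sigma)n\qquad\text{and}\qquad \ell(S)\le(6+2\sigma)n.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:dense} until the set $D$ of disagreement satisfies $e(D)\le3|D|$. There are at most $n-|D|$ applications, each contributing at most $5$ to $\ell(S)$ and at most $5(1+\sigma)$ to $\|S\|_s$. Lemma~\ref{lem:sparse} joins the resulting colorings and contributes at most $6|D|+2\sigma n$ to both quantities. As moves are reversible, the bounds follow.
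\end{proof}

Call an $L$-coloring $\theta$ of a possibly empty set $W$ a \emph{seed} if $G-W$ is connected and $L_\theta$ has strict surplus at some vertex. Write $\cF(\theta)$ for the set of $L$-colorings of $G$ that extend $\theta$.

\begin{corollary}\label{cor:seed}
If $L$ is a degree-assignment on a graph with $n$ vertices and $\theta$ is a seed, then $\cF(\theta)$ is nonempty and has diameter at most $8n$.
\end{corollary}

\begin{proof}
Fix $\theta$. Coloring greedily toward a vertex with strict surplus gives a member of $\cF(\theta)$. Proposition~\ref{prop:surplus} applies with $\sigma=1$.
\end{proof}

\section{The diameter of a Kempe class}\label{sec:class}

We prove Theorem~\ref{thm:class} by covering the $L$-colorings with at most three sets of linear diameter, after removing certain endblocks. Throughout the section, $L$ is a degree-assignment on a connected graph $G$ with $n$ vertices.

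\subsection{Forks}

A \emph{fork} with \emph{center} $w$ and \emph{stem} $z$ is an induced subgraph $J$ in which $w$ has exactly three neighbors $x,y,z$, the vertices $x,y$ are nonadjacent, and $J-\{w,x,y\}$ is connected and contains a neighbor of $x$ and a neighbor of $y$. The vertices $w,x,y,z$ lie in one block of $J$, so every fork contains an induced theta graph by Lemma~\ref{lem:theta}.

Let $\cS(w,z)$ be the set of $L$-colorings of $G$ in which $(z,w)$ is not blocked. These are the colorings in which at least two colors of $L(w)$ are absent from $N(w)\setminus\{z\}$.

\begin{proposition}\label{prop:fork}
Let $J$ be a fork in $G$, with $w,x,y,z$ as above.
\begin{enumerate}
\item Every $L$-coloring of $G-J$ extends to a member of $\cS(w,z)$, and $\cS(w,z)$ is nonempty.
\item All members of $\cS(w,z)$ are equivalent.
\item Suppose that $J$ is a theta graph, that $d_J(x)=d_J(y)=2$, and that every vertex outside $J$ has at most four neighbors in $J$. Then $\cS(w,z)$ has diameter at most $231n$.
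\end{enumerate}
\end{proposition}

\begin{proof}
Given a coloring of $G-J$, let $X,Y,M$ be the reduced lists of $x,y,w$. Then $|X|,|Y|\ge2$ and $|M|\ge3$. Call $(a,b)\in X\times Y$ \emph{good} if $|M\setminus\{a,b\}|\ge2$. An extension to $G$ lies in $\cS(w,z)$ exactly when the colors of $x,y$ form a good pair. If $|M|\ge4$, every pair is good. If $|M|=3$, the good pairs are those with $a=b$, $a\notin M$ or $b\notin M$; one exists because $X,Y$ cannot be disjoint subsets of $M$.

After choosing a good pair, we can color $J-\{x,y\}$ greedily toward $w$, including $w$ itself. Moreover $G-J$ has an $L$-coloring, since each of its components has a vertex with a neighbor in $J$. This proves (i).

\proofpart{Changing a good pair}
With $G-J$ fixed, we can pass from a good pair $(a,b)$ to a good pair $(a',b')$ by moves through good pairs, recoloring each of $x,y$ at most once. This is clear if $|M|\ge4$, so let $|M|=3$. If $a=b$ and $a'=b'$, one move suffices. If $a\notin M$ or $b'\notin M$, pass through $(a,b')$. Otherwise $a'\notin M$ or $b\notin M$, and we pass through $(a',b)$.

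\proofpart{Extending a move}
Consider a move on $G-J$ with colors $p,c$. We claim that it extends to a move on $G_1=G[(V(G)\setminus V(J))\cup\{x,y\}]$ with a good pair both before and after. Let $X_0,Y_0,M_0$ be the sets $X,Y,M$ with $p,c$ removed; the move does not alter them. Say that $x$ is \emph{steady} if we give it the same color of $X_0$ at both times. Say that it is \emph{floating} if at each time we give it some color of $X\cap\{p,c\}$, which is possible when $|X_0|\le1$. Use the same terms for $y$. If each of $x,y$ is steady or floating, then the two extensions differ by a move, so only goodness needs to be arranged.

If $X_0$ and $Y_0$ meet, keep both vertices steady with a common color. If $X_0\not\subseteq M_0$, keep $x$ steady with a color outside $M_0$, and let $y$ be steady or floating. The case $Y_0\not\subseteq M_0$ is symmetric.

So let $X_0,Y_0$ be disjoint subsets of $M_0$, with $|X_0|\le|Y_0|$. Make $x$ steady if $|X_0|\ge2$ and floating otherwise, and treat $y$ in the same way. If $X_0\ne\varnothing$, each of $X_0,Y_0$ contains a color not used by the pair, so the pair is good. If $X_0=\varnothing$, then $X=\{p,c\}$ at both times. When $y$ is floating, give $x$ the color of $y$. When $y$ is steady with color $b$, choose $b_1\in Y_0\setminus\{b\}$. At each time, choose $b_2\in M\setminus\{b,b_1\}$ and give $x$ a color other than $b_2$. This proves the claim.

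\proofpart{Assembling the sequence}
Let $\alpha,\beta\in\cS(w,z)$. The function $s(v)=|N(v)\cap V(J)|$ is a reserve for $L$ on $G-J$. Proposition~\ref{prop:surplus} gives a sequence $S$ on $G-J$ between the restrictions of $\alpha$ and $\beta$. Let $T$ be the number of its moves that recolor a neighbor of $J$; the other moves leave $X,Y,M$ unchanged. Before each of these $T$ moves, change the current good pair to the one required by the claim, and then perform the extended move. At the end, change the pair to $(\beta(x),\beta(y))$. We obtain a sequence $S_1$ on $G_1$ in which every pair is good and
\[
\ell(S_1)\le\ell(S)+4T+2,\qquad t_{S_1}(x),\,t_{S_1}(y)\le2T+1.
\]

Insert the vertices of $J-\{x,y\}$ by Lemma~\ref{lem:insert} with $k=1$, in order of nonincreasing distance from $w$ in $J-\{x,y\}$. The hypothesis of that lemma holds at $w$ because all pairs are good. It holds at every other vertex because one of its neighbors has not yet been inserted. This proves (ii).

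In case (iii), $J-\{x,y\}$ is a tree. Each of its vertices other than $w$ has exactly one neighbor that is inserted later, so its recolorings cancel when we add the inequalities of Lemma~\ref{lem:insert}. Each of $x,y$ has two neighbors in the tree. The final sequence therefore has length at most
\[
\|S\|_s+(4T+2)+4(2T+1)+2(|J|-2)=\|S\|_s+12T+2|J|+2.
\]
Each of the $T$ moves contributes at least $2$ to $\|S\|_s$, and $\|S\|_s\le33(n-|J|)$ by Proposition~\ref{prop:surplus} with $\sigma=4$. Hence the length is at most $231(n-|J|)+2|J|+2\le231n$.
\end{proof}

\subsection{Graphs containing a theta graph}

Let $H$ be an induced theta graph in $G$. Call $(w,z)$ \emph{admissible} if $w$ is a branch vertex, $z\in N_H(w)$, and the other two neighbors of $w$ in $H$ have degree two in $H$. Then $H$ is a fork with center $w$ and stem $z$.

\begin{lemma}\label{lem:enter}
Let $w,w'$ be the branch vertices of $H$. If they are nonadjacent, then the three pairs $(w,z)$ with $z\in N_H(w)$ are admissible, and every $L$-coloring lies in one of the three sets $\cS(w,z)$. If they are adjacent, then $(w,w')$ and $(w',w)$ are admissible, and every $L$-coloring is within distance $8n$ of $\cS(w,w')\cup\cS(w',w)$.
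\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{lem:blocked}. For the second, let $\varphi$ lie in neither set. Fixing the colors outside $H$ does not affect which pairs in $H$ are blocked, so assume that $G=H$. By Corollary~\ref{cor:seed} and Proposition~\ref{prop:fork}(i), we may assume that $L$ is tight.

Let $P,Q$ be the nonempty threads. Let $x\in P$ and $y\in Q$ be the neighbors of $w$, and let $x'\in P$ and $y'\in Q$ be those of $w'$. Since $(w',w)$ and $(w,w')$ are blocked,
\[
L(w)=\{\varphi(w),\varphi(x),\varphi(y)\},\qquad
L(w')=\{\varphi(w'),\varphi(x'),\varphi(y')\}.
\]
In particular $\varphi(x)\ne\varphi(y)$, so we can name the threads to have $\varphi(x)\ne\varphi(w')$.

Suppose that all vertices of $P$ have the same list $A$. It has two colors, one being $\varphi(x)$, so at most one branch vertex has its color in $A$. Exchange the colors of $A$ on $P$ and on that branch vertex, if there is one. The displayed equalities show that this is an $L$-valid Kempe change. Some branch vertex keeps its color, as does its neighbor in $Q$, while its neighbor in $P$ changes. The new coloring therefore lies in $\cS(w,w')\cup\cS(w',w)$.

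Otherwise two adjacent vertices of $P$ have different lists, and we can name them $u,u'$ so that $\varphi(u)\notin L(u')$. Exchanging $w$ and $w'$ if necessary, assume that $u'$ lies between $u$ and $w$; we no longer need $\varphi(x)\ne\varphi(w')$. The color of $u$ is a seed, so it suffices to extend it to a member of $\cS(w,w')$. Give $x,y$ a good pair. This does not conflict with $u$, since $x\ne u$ and $x$ is adjacent to $u$ only if $x=u'$. Color the vertices strictly between $x$ and $u$, if any, greedily toward $u'$, and color the remaining vertices greedily toward $w$. Both $u'$ and $w$ have a color available.
\end{proof}

Lemma~\ref{lem:enter} and parts (i) and (ii) of Proposition~\ref{prop:fork} have the following consequence, which we use in Section~\ref{sec:local}.

\begin{corollary}\label{cor:outside}
If $H$ is an induced theta graph in $G$ and $\gamma$ is an $L$-coloring, then every $L$-coloring is equivalent to one that agrees with $\gamma$ outside $H$.
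\end{corollary}

\subsection{Covering the colorings}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
We use induction on $n$. Components can be treated separately, so by Corollary~\ref{cor:seed} we may assume that $G$ is connected and $L$ is tight. As $G$ has an $L$-coloring, $n\ge2$.

A shortest sequence of Kempe changes visits a set of diameter $\rho$ at most $\rho+1$ times. It is therefore enough to cover the $L$-colorings by three sets of diameter at most $231n$, or by two sets of diameter at most $247n$.

\proofpart{$G$ contains an induced theta graph}
Choose one, $H$, with as few vertices as possible. If a vertex $v\notin H$ has three neighbors on an induced path of $H$, then $v$ and a subpath induce a theta graph. So $v$ has at most two neighbors on any induced path that misses two vertices of $H$. Let $w,w'$ be the branch vertices and $P,Q,R$ the threads, with $P,Q$ nonempty. Then $P\cup\{w\}\cup R$ and $Q\cup\{w'\}$ are such paths, and hence $v$ has at most four neighbors in $H$. Lemma~\ref{lem:enter} and Proposition~\ref{prop:fork}(iii) now give the required cover, since $231+2\cdot8=247$.

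\smallskip
By Lemma~\ref{lem:theta}, we may assume that every block of $G$ is a clique or a cycle. Let $B$ be a block containing exactly one cutvertex $r$; if $G$ has no cutvertex, let $B=G$ and let $r$ be any vertex. Put $I=B-r$.

\proofpart{The lists on $I$ are not all equal}
Choose adjacent $u,u'\in I$ with different lists, necessarily of the same size, and let $a\in L(u)\setminus L(u')$. Neither vertex is a cutvertex, so coloring $u$ with $a$ is a seed $\theta_1$. If $L(u)\setminus L(u')$ has a second color $b$, let $\theta_2$ color $u$ with $b$. Otherwise let $\theta_2$ color $u'$ with the unique color $a'\in L(u')\setminus L(u)$. In both cases $\theta_2$ is a seed. We show that every $L$-coloring $\varphi$ is within distance $8n$ of $\cF(\theta_1)\cup\cF(\theta_2)$, which gives a cover by two sets of diameter at most $24n$.

If $B$ is a cycle, let $O=B$. Otherwise let $O$ be a triangle of $B$ containing $u,u'$ and the vertex of $B$ colored $a$, if there is one. Fix $\varphi$ outside $O$; the color $a$ remains in the list of $u$. If the reduced lists have strict surplus, then by Corollary~\ref{cor:seed} we can reach the coloring obtained by giving $u$ the color $a$ and coloring $O-u$ greedily toward $u'$. If not, the reduced lists of $u,u'$ have size two and arise by deleting the same colors, all belonging to $L(u)\cap L(u')$. Then either $u$ has reduced list $\{a,b\}$, or the two reduced lists are $\{a,c\}$ and $\{a',c\}$ for some $c$. In either case $\varphi\in\cF(\theta_1)\cup\cF(\theta_2)$.

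\proofpart{Every vertex of $I$ has the same list $A$}
If $B$ is an even cycle, then $I$ has two colorings. Each gives the two neighbors of $r$ in $I$ the same color and so is a seed. We obtain a cover by two sets of diameter at most $8n$.

If $B$ is a clique or an odd cycle, then every coloring of $I$ uses all of $A$ on the neighbors of $r$. Hence all colorings of $I$ give the same reduced degree-assignment $L'$ on $G-I$. A move on $G$ restricts to a move on $G-I$ or leaves $G-I$ unchanged, so equivalent $L$-colorings restrict to equivalent $L'$-colorings. By induction these are joined by at most $700(n-|I|)$ changes, performed with $I$ fixed. Now fix $G-I$. The color of $r$ is not in $A$, so $I$ has strict surplus, and at most $8|I|$ further changes are needed.
\end{proof}

\section{Small degree-swappable subgraphs}\label{sec:local}

We prove the following more precise form of Theorem~\ref{thm:local}. That theorem follows by taking $r=2\lceil\log n\rceil+4$.

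\begin{proposition}\label{prop:local}
Let $G$ be a $3$-connected graph other than a complete graph or the triangular prism, let $v\in V(G)$, and let $r\ge4$ be even. If fewer than $2^{r/2-1}$ vertices are within distance $8r$ of $v$, then $v$ lies in a connected degree-swappable induced subgraph with at most $70r$ vertices.
\end{proposition}

\subsection{Four configurations}

\begin{lemma}\label{lem:config}
Let $Z$ be a connected graph containing an induced theta graph $H$. Then $Z$ is degree-swappable in each of the following cases.
\begin{enumerate}
\item $Z$ contains a fork whose center is not in $N[H]$.
\item $Z-H$ is a triangle $wyy'$, where $y,y'\in N[H]$ and $w\notin N[H]$.
\item $Z-H$ is a path $xwy$, and $V(Z)=N[H]$.
\item $V(Z)=N[H]$, and some $u\in H$ has exactly four neighbors outside $H$, which are pairwise nonadjacent and have degree at least two.
\end{enumerate}
\end{lemma}

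\begin{proof}
By Corollary~\ref{cor:seed}, it suffices to consider a tight assignment $L$ on $Z$. In case (i), let the fork have center $w$ and stem $z$, and choose $\gamma\in\cS(w,z)$. Every coloring that agrees with $\gamma$ outside $H$ also lies in $\cS(w,z)$. By Corollary~\ref{cor:outside} and Proposition~\ref{prop:fork}(ii), there is exactly one Kempe class.

In the other cases we find a seed $\theta$ on a set disjoint from $H$. The same argument then applies with $\cF(\theta)$ in place of $\cS(w,z)$.

In case (ii), $|L(y)|\ge3$ and $|L(w)|=2$, so we color $y$ outside $L(w)$. In case (iii), if the three lists are equal, we give $x$ and $y$ the same color. Otherwise we give one of the three vertices a color missing from the list of a neighbor on the path. In case (iv), $|L(u)|\le7$, while the sizes of the four lists add up to at least $8$. So we can color one of the four neighbors outside $L(u)$, or give two of them the same color. In each case the uncolored vertices induce a connected graph.
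\end{proof}

\subsection{Growth in the absence of forks}

\begin{lemma}\label{lem:growth}
Let $G$ be $3$-connected, let $A$ be a nonempty connected set of vertices, and let $r\ge4$ be even. Define the \emph{depth} of a vertex to be its distance from $A$. At least one of the following holds.
\begin{enumerate}
\item $V(G)=N[A]$.
\item Some vertex of depth two has two adjacent neighbors of depth one.
\item Some connected set $Z\supseteq A$ with $|Z\setminus A|\le6r$ contains a fork whose center is not in $N[A]$.
\item At least $2^{r/2-1}$ vertices have depth at most $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (i), (ii) and (iii) fail. For each vertex outside $A$, choose a neighbor of smaller depth as its \emph{parent}. This defines children and descendants; we count a vertex among its own descendants. Call a vertex \emph{fertile} if it has a child. Call a neighbor of $w$ \emph{outer} if it is not a child of $w$, or if it is a child of $w$ and is adjacent to a vertex that is not a descendant of $w$.

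\proofpart{Outer neighbors}
Let $w$ have depth between $2$ and $r$. We claim that
\begin{equation}\label{eq:outer}
\text{any three outer neighbors of $w$ are pairwise adjacent.}
\end{equation}
Each outer neighbor is joined to $A$ by a path that avoids $w$ and has at most $r+3$ vertices outside $A$: step to a nondescendant of $w$ if necessary, and then follow parents. Hence three outer neighbors lie in a connected set $Y\supseteq A$ that avoids $w$, and $Y\cup\{w\}$ has at most $3r+10\le6r$ vertices outside $A$.

Call two vertices of $N(w)\cap Y$ \emph{linked} if they are joined by a path in $Y$ with no internal vertex in $N(w)$. The graph of linked pairs is connected. If $z$ were linked to two nonadjacent vertices $x,y$, then $w$ and the two paths would induce a fork with center $w$ and stem $z$, giving (iii). So two vertices linked to a common vertex are adjacent, and hence linked. It follows that all pairs are linked. Since $|N(w)\cap Y|\ge3$, all pairs are adjacent. This proves~\eqref{eq:outer}.

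\proofpart{Childless vertices}
Let $c$ be a childless vertex of depth between $2$ and $r$. It has at least three neighbors, all outer, so $N[c]$ is a clique. Call a vertex of this clique an \emph{exit} if it has a neighbor outside the clique. The exits separate $c$ from $A$, so there are at least three of them. An exit of depth between $2$ and $r$ is fertile, since its closed neighborhood is not a clique.

There is a vertex of depth two because (i) fails. If it is childless, then at most one of its exits has depth one because (ii) fails, and another exit has depth two. So some vertex of depth two is fertile.

\proofpart{Vertices with several children}
Let $w$ have depth between $2$ and $r-1$ and at least two children. We show that it has two fertile children. We may assume that it has a childless child $c$. Let $u\ne w$ be an exit of $N[c]$; there are at least two such vertices, and they are adjacent to $w$. If $u$ were not a child of $w$, then $u$, $c$ and the parent of $w$ would be three outer neighbors of $w$. This contradicts~\eqref{eq:outer}, because the depths of the last two differ by two. So $u$ is a child of $w$, and it is fertile.

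\proofpart{Vertices with one child}
Let $w$ have depth between $2$ and $r-2$ and exactly one child $c$. Its other neighbors are outer, there are at least two of them, and they include its parent. By~\eqref{eq:outer}, $c$ is not outer. So every neighbor of $c$ other than $w$ is a descendant of $w$, and thus a child of $c$. By the previous paragraph, $c$ has two fertile children.

\smallskip
We have shown that every fertile vertex of depth between $2$ and $r-2$ has two fertile descendants of equal depth, at most two levels below it. Starting at depth two and applying this $r/2-1$ times gives (iv).
\end{proof}

\subsection{Finding the subgraph}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Apply Lemma~\ref{lem:growth} with $A=\{v\}$. Outcome (iv) is excluded by hypothesis. In outcome (i), the connected noncomplete graph $G-v$ has an induced path on three vertices, which forms a theta graph with $v$. In outcome (ii), the three vertices again form a theta graph with $v$. In outcome (iii), the fork contains an induced theta graph. Thus some connected set $Z_0$ with at most $7r$ vertices contains $v$ and an induced theta graph $H$.

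By Lemma~\ref{lem:key}, it now suffices to find a connected degree-swappable induced subgraph that contains $H$ and has at most $63r$ further vertices; we then take its union with $Z_0$. Apply Lemma~\ref{lem:growth} with $A=V(H)$. Outcome (iv) is again excluded. Outcomes (ii) and (iii) give the required subgraph by cases (ii) and (i) of Lemma~\ref{lem:config}, respectively. We may therefore assume that $V(G)=N[H]$. By Lemma~\ref{lem:config}(iii), we may also assume that every component of $G-H$ is a clique.

Suppose that some $u\in H$ has neighbors in four components of $G-H$. From each of these components $Q$ we select one or two vertices. If some neighbor of $u$ in $Q$ has a second neighbor in $H$, select it. Otherwise select any neighbor of $u$ in $Q$, together with a vertex of $Q$ that has a neighbor in $H-u$. The latter exists because $u$ is not a cutvertex, and it is not adjacent to $u$. Lemma~\ref{lem:config}(iv) applies to $H$ and the at most eight selected vertices.

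So assume that every $u\in H$ has neighbors in at most three components. For each $u\in H$ and each component $Q$ of $G-H$, mark three neighbors of $u$ in $Q$, or all of them if there are fewer. Let $G'$ be induced by $H$ and the marked vertices. There are at most $9|H|\le63r$ marked vertices.

The graph $G'$ is $3$-connected. Indeed, let $X\subseteq V(G')$ have at most two vertices, and take a path in $G-X$ between two vertices of $G'-X$. Wherever the path passes between $u\in H$ and an unmarked vertex of a component $Q$, that vertex can be replaced by a marked neighbor of $u$ in $Q\setminus X$. Since the components are cliques, all other unmarked vertices can be skipped. The result is a walk in $G'-X$.

As $G'$ contains $H$, it is not complete. If $G'\ne G$, then some vertex of $H$ has three marked neighbors in one clique, so $G'$ contains $K_4$. Hence $G'$ is not the triangular prism. By Theorem~\ref{thm:wang}, it is degree-swappable.
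\end{proof}

\section{Proof of the main theorem and lower bounds}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with the set $Z$ of the $h$ vertices on which $\alpha$ and $\beta$ differ. We enlarge $Z$ until all components of $G[Z]$ are degree-swappable.

Suppose that exactly $q\ge1$ components are not degree-swappable. Choose vertices $v_1,\dots,v_q$, one in each, and put
\[
r=2\left\lceil\log\frac{2n}{q}\right\rceil+2,
\qquad\text{so that}\qquad
4\le r\le6\log\frac{2n}{q}\quad\text{and}\quad 2^{r/2-1}>\frac nq.
\]
If two of the $v_i$ are within distance $16r$ of each other, add a shortest path between them to $Z$. Otherwise the balls of radius $8r$ around the $v_i$ are disjoint, and one of them has at most $n/q$ vertices. Add to $Z$ the subgraph that Proposition~\ref{prop:local} provides for its center. By Lemma~\ref{lem:key}, the component containing this subgraph is degree-swappable.

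In both cases we add at most $70r$ vertices, and $q$ decreases. Initially $q\le h$, so the final set satisfies
\[
|Z|\le h+420\sum_{q=1}^{h}\log\frac{2n}{q}\le h+420\,h\log\frac{2\mathrm{e}n}{h}\le1261\,h\log\frac{2n}{h}.
\]

No edge joins two components of $G[Z]$, and $\alpha=\beta$ outside $Z$. Fix the colors outside $Z$. On each component the reduced lists form a degree-assignment, so the restrictions of $\alpha$ and $\beta$ are equivalent. Applying Theorem~\ref{thm:class} to each component gives $\dist_L(\alpha,\beta)\le700|Z|$, as required.
\end{proof}

The set $Z$ in this proof depends only on $G$ and on the set where the colorings differ, and no vertex outside $Z$ is ever recolored.

For the lower bounds we use the edges of the graph as colors, as Cranston and Mahmoud~\cite{CM} do for cycles.

\begin{proposition}\label{prop:lower}
For all integers $q,k\ge1$ there is a $3$-connected graph on $n=3q(2^{k+1}-1)$ vertices, neither complete nor the triangular prism, with a tight degree-assignment $L$ and two $L$-colorings $\alpha,\beta$ that differ on exactly $h=3q$ vertices and satisfy
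\[
\dist_L(\alpha,\beta)\ge\frac h3\log\frac{2n}{h}.
\]
\end{proposition}

\begin{proof}
A \emph{gadget} is a triangle in which each vertex is the root of its own complete binary tree of height $k$. Take $q$ gadgets, and add a cycle through all their leaves that visits the gadgets in the periodic order $1,\dots,q,1,\dots,q,\dots$. The resulting graph has at least nine vertices and is not complete.

Delete at most two vertices. Every nonleaf vertex has three paths to leaves that share only their first vertex, so every remaining vertex is still joined to a leaf. If at most one leaf was deleted, the remaining leaves are connected along the cycle. If two were deleted, each gadget remains connected, and the longer remaining arc of the cycle meets every gadget. So the graph is $3$-connected.

Let $L(v)$ be the set of edges incident with $v$. Adjacent vertices have just one common color, so every $L$-valid Kempe change recolors a single vertex. In both $\alpha$ and $\beta$, each vertex outside the triangles is colored with the edge to its parent. Each triangle vertex is colored with the next edge of its triangle, in one cyclic direction for $\alpha$ and in the other for $\beta$.

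Consider a sequence from $\alpha$ to $\beta$, a gadget, and an integer $i$ with $0\le i<k$. Let $u$ be the first vertex to be recolored among levels $0,\dots,i$ of the gadget, where the triangle is level $0$. Until then, every edge within these levels is the color of one of its ends. So $u$ is at level $i$ and takes the edge to one of its children, and this child must already have been recolored. Thus each of the levels $1,\dots,k$ contains a recolored vertex. The three triangle vertices are recolored as well. The sequence therefore has at least $q(k+3)\ge\frac h3\log(2n/h)$ changes.
\end{proof}

The same lists show that Theorem~\ref{thm:main} fails for equivalent colorings of $2$-connected graphs. Take the theta graph with paths of lengths $1$, $2$ and $2m+1$, so that $n=2m+3$. Color each internal vertex of the long path with its edge toward the nearer branch vertex, and color the triangle cyclically in the two possible ways. These colorings are equivalent: shift the colors on one half of the long path toward the unused middle edge, reverse the triangle with the help of the edge so released, and shift back. By the level argument above, their distance is at least $m$. In particular, the linear order in Theorem~\ref{thm:class} cannot be improved even for colorings that differ on three vertices.

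\end{document}
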